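\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Classification of Frobenius structures on the Hurwitz spaces]
{Polynomial primitive forms and the classification of Frobenius structures on the Hurwitz spaces}
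\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this paper is to classify the Frobenius structures on a Hurwitz space whose canonical coordinates are the branch points. Milanov proved that locally they all come from primitive forms given by formal power series, and asked which of them come from polynomial primitive forms. We answer this question for every genus and every ramification profile. We parametrize the polynomial primitive forms, give a closed formula for them, and list their grading operators and conformal dimensions. We then prove a global theorem for coverings of degree at least 5: apart from the Euclidean one, every Frobenius structure that is meromorphic on the universal cover of the whole Hurwitz space comes from a polynomial primitive form twisted by a quadratic character. This fails in degrees 2, 3, and 4.
\end{abstract}
\maketitle

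\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Dubrovin \cite{Du} constructed Frobenius structures on the spaces of branched coverings of $\PP^1$ with prescribed poles. Each of them is defined by a \emph{primary differential}, and its canonical coordinates are the branch points. Deformations of these structures were found by Shramchenko \cite{Sh1}. It is natural to ask for a complete list of the Frobenius structures with the same canonical coordinates.

Milanov \cite{Mi} approached this question through K.~Saito's primitive forms. His main theorem says that on an open set where the branch points are distinct, every such structure is defined by a primitive form. That form is a formal power series in an auxiliary variable $z$. As he points out, it sees only a neighborhood of the ramification points, so the theorem does not distinguish one covering from another. For this reason he introduced the primitive forms that are \emph{polynomial} in $z$. He proved that the primary differentials are of this kind, and proposed an extension to this class of the topological recursion studied in \cite{DNOPS}. He posed the problem of classifying the corresponding Frobenius manifolds, and treated the case of dimension 2. He also asked whether polynomiality forces the grading operator to be diagonalizable.

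We know of no later work on these two questions. Recent generalizations go in other directions. Ma \cite{Ma} enlarges the set of primary differentials by allowing a unit that is not flat. Xiong and Zhou \cite{XZ} attach a spectral curve to an arbitrary semi-simple Frobenius manifold by allowing open Riemann surfaces.

We solve the classification problem in all dimensions (Theorems \ref{t2}, \ref{t3}, and \ref{t4}). In particular, non-diagonalizable grading operators occur exactly when the covering has at least three poles. Our main result, Theorem \ref{t1}, is a global form of Milanov's theorem in which polynomiality is a conclusion. Suppose that the degree is at least 5 and that a non-Euclidean Frobenius structure extends meromorphically across the loci where branch points collide. Then it has a polynomial primitive form, provided that we allow forms defined up to sign on the curve. The converse also holds. This gives the complete list of meromorphic Frobenius structures on these Hurwitz spaces.

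\subsection{Organization of the paper}
The results are stated in Section \ref{sec:results}. In Section \ref{sec:gb} we construct a good basis for forms twisted by a quadratic character, and compute its Stokes matrix and monodromy. Without the twist, the basis is that of \cite{Mi}, and the oscillatory integrals and their Stokes matrix were found by Shramchenko \cite{Sh2}.

Section \ref{sec:poly} classifies the polynomial primitive forms by lattices at $z=\infty$. This method goes back to M.~Saito \cite{MSa} (see also \cite{DS,He,LLS}). The point here is that \emph{every} self-dual invariant lattice and \emph{every} eigenvector occur. We reach all of them with the two symmetries of the WDVV equations found by Dubrovin \cite[Appendix B]{Du}. It is known that the first symmetry preserves the monodromy data \cite{Du,Ya} and that the second is a Schlesinger transformation \cite{Du,DSS}. The deformations of \cite{Sh1} were recognized as Schlesinger transformations in \cite{Sh2}.

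The global theorem is proved in Section \ref{sec:global}. For a Frobenius structure that is regular at a collision of two canonical coordinates, the corresponding Stokes multiplier is known \cite{CDG,Re}. We allow poles and degenerations there, so we argue instead with the action of the braid group. The last step identifies a root system of type $D$, in the spirit of \cite{CGSS}.

\subsection{Future directions}
Two problems are not solved here. In degrees 3 and 4 we show that there are Frobenius structures beyond those of Theorem \ref{t1}, but we do not list them. Our example in degree 4 suggests that the cubic resolvent is relevant. Also, we do not determine which of the meromorphic structures are holomorphic and non-degenerate everywhere.

\section{Statement of the main results}\label{sec:results}

\subsection{Hurwitz spaces}\label{sec:hur}
Let $f:\Sigma\to\PP^1$ be a connected branched covering of genus $g$ and degree $m\ge2$, with poles $\infty_1,\dots,\infty_d$ of orders $m_1,\dots,m_d$. We assume that it has $N=2g-2+d+m$ distinct finite critical values.

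Consider all coverings with this genus and these pole orders, with no condition on the finite critical points. Number their poles and choose a branch of the $m_1$-th root of the function at $\infty_1$. Such objects have no automorphisms and form a complex manifold of dimension $N$. Local coordinates are the coefficients of the unfoldings $x^k+a_2x^{k-2}+\dots+a_k$ of the critical points. Let $M$ be the universal cover of the component containing $f$. Let $X\to M$ be the family of curves with the poles removed, and let $F:X\to\CC$ be the universal function.

We denote the critical points of $F$ on a fiber by $p_i$ and the critical values by $u_i$. The discriminant $\Delta=\prod_{i\ne j}(u_i-u_j)$ is holomorphic on $M$. The set $M^\circ=\{\Delta\ne0\}$ is a connected unramified covering of the configuration space of $N$ points in $\CC$. Its universal cover is the space $B$ of \cite{Mi}. Put $\partial_i=\partial/\partial u_i$ and $E=\sum u_i\partial_i$.

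All Frobenius structures below have the multiplication $\partial_i\bullet\partial_j=\delta_{ij}\partial_j$, the flat unit $\sum\partial_i$, and the Euler field $E$. Such a structure is determined by its pairing $\eta=\sum c_i^2du_i^2$. We write $D$ for its conformal dimension and $\theta=\nabla^{\rm L.C.}E-(1-D/2)$ for its grading operator. As in \cite{Mi}, $\theta$ need not be diagonalizable. We call the structure \emph{Euclidean} if $\eta$ is a constant multiple of $\sum du_i^2$.

\begin{definition}
A \emph{meromorphic Frobenius structure} on $M$ is a meromorphic symmetric 2-tensor on $M$ whose restriction to some non-empty open subset of $M^\circ$ is the pairing of a Frobenius structure as above.
\end{definition}

\subsection{Primitive forms and frames}\label{sec:frames}
Over $B$, choose coordinates $t_i$ near $p_i$ with $F=u_i+t_i^2/2$. Let $\widehat\cH$ be the completed twisted de Rham cohomology of \cite{Mi}, with its Gauss--Manin connection $\nabla$ and higher residue pairing $K$. By \cite[Section 3.3]{Mi}, it consists of the formal series in $z$ of relative 1-forms defined near the points $p_i$, modulo the image of $zd+dF\wedge$. It is a free $\cO_B[\![z]\!]$-module with basis $[dt_1],\dots,[dt_N]$. A class $[\alpha]$ is determined by the stationary phase expansions of $\int e^{F/z}\alpha$ at the points $p_i$, and $\nabla$ differentiates these expansions. Put $\nabla_i=\nabla_{\partial_i}$ and $U=\operatorname{Diag}(u_1,\dots,u_N)$. Let $E_{ii}$ be the diagonal matrix units.

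\begin{definition}
A \emph{frame} is a row $e=(e_1,\dots,e_N)$ of sections of $\widehat\cH$ such that $e_i\equiv[dt_i]$ modulo $z$ and
\begin{equation}\label{frame}
\nabla_ie=e\,(z^{-1}E_{ii}+\Gamma_i),\qquad (z\nabla_{\partial_z}+\nabla_E)e=\tfrac12e,
\end{equation}
where $\Gamma_i=[E_{ii},\gamma]$ for a symmetric matrix $\gamma(u)$.
\end{definition}

Put $V=[\gamma,U]$, $\cD=z\nabla_{\partial_z}-\frac12$, and $\langle\ ,\ \rangle=z^{-1}K$. For a column $s$ we have
\begin{equation}\label{D}
\cD(es)=e\,(z\partial_z-z^{-1}U+V)s,\qquad \langle es,es'\rangle=s(z)^Ts'(-z).
\end{equation}
The first formula follows from \eqref{frame}. For the second, write the matrix $(\langle e_i,e_j\rangle)$ as $\sum P_kz^k$, with $P_0=1$. The Leibniz rule gives $kP_k+[U,P_{k+1}]+[V,P_k]=0$. By induction, each $P_k$ with $k>0$ is diagonal, and then zero.

We use the following form of the results of \cite[Section 5]{Mi}. The primitive forms are exactly the classes $\zeta=ec$, where $e$ is a frame and $c(u)$ is a column with nowhere vanishing entries such that
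\begin{equation}\label{c}
(\partial_i+\Gamma_i)c=0,\qquad Ec=-\tfrac D2\,c .
\end{equation}
The frame is recovered by $e_i=c_i^{-1}z\nabla_i\zeta$. The Frobenius pairing is $\sum c_i^2du_i^2$, and the matrix of $\theta$ in the basis $c_i^{-1}\partial_i$ is $-V$. Every Frobenius structure, with any choice of the square roots $c_i$, comes from a unique primitive form. Note that the first equation in \eqref{c} gives $Ec=Vc$.

\subsection{The global theorem}
Fix a character $\chi$ of the fundamental group of $\Sigma\setminus f^{-1}(\infty)$ with values in $\{\pm1\}$. There are $2^{2g+d-1}$ of them. If $m=2$, we always take $\chi=1$. The branch of $F^{1/m_1}$ provides a continuous section of $X\to M$, so $X$ has the same fundamental group as its fiber. Hence $\chi$ defines an unramified double cover $\hX\to X$, with involution $\iota$. Over $B$ we choose a lift of each $p_i$ to $\hX$ and denote it by the same letter.

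\begin{definition}
Let $\cH^\chi\subset\widehat\cH$ be the subsheaf of classes locally represented by $\iota$-anti-invariant relative 1-forms that are holomorphic on $\hX$, meromorphic at infinity, and polynomial in $z$. A primitive form in $\cH^\chi$ is called \emph{$\chi$-polynomial}.
\end{definition}

For $\chi=1$ we take all the lifts in one component of $\hX$. This gives the polynomial primitive forms of \cite{Mi}.

\begin{theorem}\label{t1}
a) Every $\chi$-polynomial primitive form on a connected open subset of $B$ defines a meromorphic Frobenius structure on all of $M$.

b) If $m\ge5$, then every non-Euclidean meromorphic Frobenius structure on $M$ is defined by a $\chi$-polynomial primitive form. The character $\chi$ is unique, and the form is unique up to sign.

c) Part b) is false for $m=2$, for $m=3$, and for $m=4$.
\end{theorem}

\subsection{Classification of the polynomial primitive forms}
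We will construct a frame $\omega$ on $B$ that is an $\cO_B[z]$-basis of $\cH^\chi$ (Proposition \ref{gb}). The primitive forms with frame $\omega$ are called \emph{primary}. For $\chi=1$ they are the linear combinations of Dubrovin's primary differentials of equal degree \cite[Section 6.3]{Mi}.

Dubrovin's two symmetries act on a primitive form $\zeta=ec$ as follows. A \emph{Legendre transformation} replaces $\zeta$ by another primitive form with the same frame. An \emph{inversion} is defined when $c^Tc=0$ and there is a function $t$ with
\begin{equation}\label{t}
dt=\textstyle\sum_i c_i^2\,du_i,\qquad Et=(1-D)t.
\end{equation}
It replaces $\zeta$ by $\zeta/t$ (see Lemma \ref{inv}).

We call a point $u$ \emph{generic} if the numbers $\Im u_i$ are distinct. At such a point, consider the component through $p_i$ of the preimage in $\hX_u$ of the ray $u_i+\RR_{\ge0}$, oriented by increasing $t_i$. The \emph{thimble} $C_i$ is this path minus its image under $\iota$. All integrals and intersection numbers on $\hX_u$ will be divided by 2. For $\Re\lambda\gg0$, the anti-invariant 0-cycles over $\lambda$ form a space $\CC^m$ with an orthonormal basis $\varepsilon_1,\dots,\varepsilon_m$ indexed by the sheets of $F$. The boundary of $C_i$ is the \emph{vanishing cycle}
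\[
a_i=\pm\varepsilon_p\pm\varepsilon_q ,
\]
where $\tau_i=(p\,q)$ is the monodromy of $F$ around $u_i$, reached along the ray. For $\chi=1$ we have $a_i=\pm(\varepsilon_p-\varepsilon_q)$. The definition of the Stokes matrix is recalled in Section \ref{sec:stokes}.

\begin{theorem}\label{t2}
Let $\zeta$ be a primitive form on a connected open subset of $B$, and let $u$ be a generic point of this subset. Write the frame of $\zeta$ as $\omega R$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The form $\zeta$ is $\chi$-polynomial.
\item[(ii)] At the single point $u$, the series $R(u,z)$ has a non-zero radius of convergence.
\item[(iii)] The Stokes matrix $S$ of $\zeta$ at $u$ satisfies $(S+S^T)_{ij}=(a_i,a_j)$.
\item[(iv)] On a dense open subset, $\zeta$ is obtained from a primary form by finitely many Legendre transformations and inversions.
\end{enumerate}
\end{theorem}

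To parametrize these forms, put
\[
\VV=\{\,\omega s\ |\ s\in\cO(B)(\!(z^{-1})\!)^N,\ \nabla_i(\omega s)=0\text{ for all }i\,\}.
\]
Evaluation at any point of $B$ identifies $\VV$ with $\CC(\!(z^{-1})\!)^N$. The space $\VV$ carries the operator $\cD$ and the pairing $\langle\ ,\ \rangle$, whose values do not depend on $u$. An explicit model is given in \eqref{model} below. A $\CC[\![z^{-1}]\!]$-lattice $\Lambda\subset\VV$ is \emph{admissible} if $\cD\Lambda\subset\Lambda$ and
\[
\Lambda=\{s\in\VV\ |\ \langle s,\Lambda\rangle\subset\CC[\![z^{-1}]\!]\}.
\]

Write $s=s_++s_-$, where $s_+$ collects the terms with positive powers of $z$ in the frame $\omega$. Then $\Lambda^\circ=\{s\ |\ s_+=0\}$ is admissible. Let $\Omega(s,s')$ be the coefficient of $z^1$ in $\langle s,s'\rangle$.

\begin{theorem}\label{t3}
Up to meromorphic continuation on $B$, the $\chi$-polynomial primitive forms are in bijection with the pairs $(\Lambda,v)$, where $\Lambda$ is any admissible lattice and $v$ is any eigenvector of $\cD$ on $\Lambda/z^{-1}\Lambda$.

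Let $w\in\Lambda$ represent $v$, and let $s_1,\dots,s_n\in\Lambda$ represent a basis of $\Lambda/(\Lambda\cap\Lambda^\circ)$. Then the matrix $A_{ab}(u)=\Omega(s_a,(s_b)_-)$ is generically invertible, and the primitive form is given by
\begin{equation}\label{closed}
z\,\zeta=(zw)_+-\sum_{a,b=1}^n(s_a)_+\,(A^{-1})_{ab}\,\Omega\big(s_b,(zw)_-\big).
\end{equation}
\end{theorem}

Thus for $m\ge5$ the non-Euclidean meromorphic Frobenius structures on $M$ are in bijection with the triples $(\chi,\Lambda,\pm v)$.

Let $\chi_j$ be the value of $\chi$ on a loop around $\infty_j$. Define the multiset
\[
\cR=\bigsqcup_{j=1}^d\{\,r\in(0,1)\ |\ e^{2\pi\ii\,m_jr}=\chi_j\,\}
\]
and the integer $h=(N-|\cR|)/2$. If $\chi\ne1$, put $\ell=\#\{j\ |\ \chi_j=1\}$. If $\chi=1$, put $\ell=d-1$; in this case $h=g+d-1$.

\begin{theorem}\label{t4}
An $N\times N$ matrix $\theta$ is conjugate to the grading operator of a $\chi$-polynomial primitive form if and only if
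\begin{enumerate}
\item[(a)] $\theta$ is conjugate to $-\theta$;
\item[(b)] modulo $\ZZ$, its eigenvalues are the numbers $\frac12-r$ $(r\in\cR)$, together with $\frac12$ repeated $2h$ times;
\item[(c)] it has at most $\ell$ non-trivial Jordan blocks, each of size $2$ and with eigenvalue in $\frac12+\ZZ$.
\end{enumerate}
For every eigenvalue $\mu$ of such a matrix, the form can be chosen so that $D=2\mu$.
\end{theorem}

The case $\chi=1$ answers the questions of \cite{Mi}.

\begin{corollary}\label{c1}
a) A germ of a semi-simple Frobenius manifold with distinct canonical coordinates is defined by a polynomial primitive form of some covering of degree $m$ if and only if $S+S^T$ is the Gram matrix of a spanning family of roots of type $A_{m-1}$.

b) For a given covering, a polynomial primitive form with $D=1-2r$ exists exactly in the following cases:
\begin{itemize}
\item $2r\notin\ZZ$, and $m_jr\in\ZZ$ for some $j$;
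\item $r\in\ZZ$, and $(g,d)\ne(0,1)$;
\item $r=\frac12$, and some $m_j$ is even;
\item $r\in\frac12+\ZZ$, and at least two of the $m_j$ are even.
\end{itemize}

c) A polynomial primitive form with non-diagonalizable $\theta$ exists if and only if $d\ge3$.
\end{corollary}

\begin{remark}
For $N=2$, Part b) gives the odd integers $D$ for the profile $(1,1)$, and $D\in\pm\frac13+2\ZZ$ for the profile $(3)$. The second list in \cite[Section 6.4]{Mi} contains half of these values. The other half corresponds to the opposite sign of $c_1/c_2$, which is fixed there by a normalization. For example, the primary differential $x\,dx$ has $D=-\frac13$.
\end{remark}

\section{Good basis and monodromy data}\label{sec:gb}

\subsection{The twisted good basis}
Let $\widehat\Sigma_u$ be the compactification of $\hX_u$. Choose Lagrangian subspaces in the invariant and the anti-invariant parts of $H_1(\widehat\Sigma_u,\mathbb Q)$, locally constant over $M$. Let $\widehat W(p,q)$ be the fundamental bi-differential with zero periods over these subspaces. It is symmetric, and $\widehat W(\iota p,\iota q)=\widehat W(p,q)$. If $\chi=1$, we take the same Lagrangian on both components, and $\widehat W=0$ on pairs of points from different components. Put
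\[
W(p,q)=\widehat W(p,q)-\widehat W(p,\iota q),\qquad
\xi_i(p)=\frac{W(p,q)}{dt_i(q)}\Big|_{q=p_i},\qquad
\beta_{ij}=\frac{\xi_i}{dt_j}(p_j)\quad(i\ne j).
\]
Then $\beta_{ij}=\beta_{ji}$. The form $\xi_i$ is the unique normalized anti-invariant differential with poles only at $p_i$ and $\iota p_i$ and with principal part $dt_i/t_i^2$ at $p_i$.

By the Riemann--Roch theorem, locally in $u$ there is an anti-invariant meromorphic function $\psi_i$ whose only poles in $\hX_u$ are $p_i$ and $\iota p_i$, with $\psi_i=-1/t_i+O(1)$ at $p_i$. The form
\[
\omega_i=z\xi_i-(zd+dF\wedge)\psi_i
\]
is holomorphic on $\hX_u$. Its class does not depend on $\psi_i$ and is congruent to $[dt_i]$ modulo $z$. For $\chi=1$ these classes are, up to sign, the good basis of \cite{Mi}.

\begin{proposition}\label{gb}
The classes $\omega=(\omega_1,\dots,\omega_N)$ form a frame with $\gamma=\beta$. They are an $\cO_B[z]$-basis of $\cH^\chi$.
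\end{proposition}

\begin{proof}
If a semi-infinite cycle $C$ avoids the critical points, then
\[
\int_Ce^{F/z}\omega_i=z\int_Ce^{F/z}\xi_i.
\]
Differentiate $\xi_i$ with respect to $u_j$, $j\ne i$, keeping $F$ fixed. Since $\partial_jt_j=-1/t_j$, the result is a normalized differential with poles only at $p_j$ and $\iota p_j$, and with principal part $\beta_{ij}dt_j/t_j^2$. This gives Rauch's formula $\partial_j\xi_i=\beta_{ij}\xi_j$, and hence $\nabla_j\omega_i=\beta_{ij}\omega_j$. The substitution $F\mapsto F+\kappa$ multiplies the integral by $e^{\kappa/z}$, and $(F,z)\mapsto(\kappa F,\kappa z)$ multiplies it by $\kappa^{1/2}$. These three facts amount to \eqref{frame}.

Fix $u$. Let $I$ be the $\CC[z]$-module of classes of the polynomial anti-invariant forms on $\hX_u$, and let $I'\subset I$ be the span of the $\omega_i$. A form vanishing at all the $p_i$ is of the type $\psi\,dF$, and $[\psi\,dF]=-z[d\psi]$. Hence $I=I'+zI$. Moreover, if the poles of $\psi\,dF$ are bounded by $k$ times the pole divisor of $F$, then those of $d\psi$ are bounded by $k-1$ times this divisor. So $I$ is generated by forms with bounded poles, and is finitely generated.

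It follows that $I/I'$ is finite-dimensional and that $z$ is invertible on it. Both $I$ and $I'$ are stable under $z^2\nabla_{\partial_z}$, which acts on forms as $z^2\partial_z-F$. Taking the trace of $[\nabla_{\partial_z},z]=1$ on $I/I'$, we get $I=I'$.

Thus the coordinates of a section of $\cH^\chi$ in the frame $\omega$ are polynomials in $z$ for each $u$. Their coefficients are holomorphic in $u$, so the degrees are locally bounded by Baire's theorem.
\end{proof}

We call a frame $e=\omega R$ \emph{polynomial} if $R$ is polynomial in $z$. By \eqref{D} we have $R(z)^{-1}=R(-z)^T$, so such a frame is also a basis of $\cH^\chi$. Since $\cH^\chi$ is stable under $z\nabla_i$, a primitive form is $\chi$-polynomial if and only if its frame is polynomial.

\subsection{The Stokes matrix}\label{sec:stokes}
To a frame we attach the compatible system
\begin{equation}\label{sys}
\partial_iy=(z^{-1}E_{ii}-\Gamma_i)y,\qquad z\partial_zy=-(z^{-1}U+V)y .
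\end{equation}
The systems of two frames $e$ and $eR$ are related by $y\mapsto R^Ty$. Let $\fs$ be the space of solutions, multivalued in $z$. It carries the constant bilinear forms
\[
[y,y']=y(z)^Ty'(e^{\pi\ii}z),\qquad (y,y')=[y,y']+[y',y].
\]
The first is non-degenerate. It determines the monodromy in $z$, because
\begin{equation}\label{transp}
[y',y]=y(z)^Ty'(e^{-\pi\ii}z).
\end{equation}

We use two standard facts (see \cite{BJL} and \cite[Lecture 4]{Du2}).
\begin{enumerate}
\item[(S1)] Number the coordinates of a generic point so that $\Im u_1>\dots>\Im u_N$. The system \eqref{sys} has a unique formal solution $(1+O(z))e^{U/z}$. There is a unique basis $y_1,\dots,y_N$ of $\fs$, the \emph{Stokes basis}, asymptotic to its columns as $z\to0$ in a sector slightly larger than $\pi/2\le\arg z\le3\pi/2$. The \emph{Stokes matrix} $S_{ij}=[y_i,y_j]$ is upper triangular with unit diagonal. The basis defined by $[y_i,y_j^\vee]=\delta_{ij}$ has the same asymptotics in the sector rotated by $\pi$.
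\item[(S2)] The Stokes basis is constant while $u$ stays generic. When $u_i$ crosses the ray $u_j+\RR_{>0}$, the vector $y_j$ is replaced by $y_j-(y_i,y_j)y_i$, and the others do not change.
\end{enumerate}
Changing the sign of $c_i$ changes the signs of the $i$-th row and the $i$-th column of $S$.

\begin{lemma}\label{stokes}
The Stokes matrix of $\omega$ has entries $S_{ij}=(a_i,a_j)$ for $i<j$.
\end{lemma}

\begin{proof}
The columns $(-2\pi z)^{-1/2}\int_{C_j}e^{F/z}\omega^T$ solve \eqref{sys}. By the stationary phase formula they are the Stokes basis, since the rays can be turned slightly in both directions. In the same way, $y_i^\vee$ is the integral over a suitably oriented thimble $C_i^\vee$ above the ray $u_i-\RR_{\ge0}$. The intersection numbers are $C_i\cdot C_k^\vee=\pm\delta_{ik}$.

When $z$ turns by $\pi$, the cycle $C_j$ becomes a cycle $C_j'$. It lies over a path that runs just above the ray of $u_j$, goes up far to the right, and then goes to the left above all the critical values. Since $y_j=\sum_iS_{ij}y_i^\vee$, we have $C_j'=\sum_iS_{ij}C_i^\vee$.

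The path crosses the ray of $u_i$ once, positively, for each $i<j$. So $C_i\cdot C_j'=(a_i,a_j)$. The cycles $C_j$ and $C_j'$ meet only at the critical point, where they are the lines $\RR$ and $e^{\ii\epsilon}\RR$ in the coordinate $t_j$. So $C_j\cdot C_j'=1$. As $S_{jj}=1$, this gives $C_j\cdot C_j^\vee=1$ for all $j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the equivalence of (i), (ii), and (iii) in Theorem \ref{t2}]
Clearly (i) implies (ii). If $R$ converges at $u$, then $y\mapsto R^Ty$ maps one Stokes basis to the other and preserves $[\ ,\ ]$. By Lemma \ref{stokes}, this gives (iii).

Assume (iii). By (S2) it holds in a neighborhood of $u$. Let $Y_e$ and $Y_\omega$ be the matrices of the two Stokes bases. Multiplication by $Y_eY_\omega^{-1}$ preserves $[\ ,\ ]$. It therefore commutes with the monodromy and matches the dual bases $y_i^\vee$. Hence $Y_eY_\omega^{-1}$ is single-valued on $\CC^*$ and asymptotic to $R^T$ in all directions. So it is an entire function with Taylor series $R^T$. Both systems are regular singular at $z=\infty$, so this function is a polynomial. The degree is bounded as in the proof of Proposition \ref{gb}, and (i) follows by analytic continuation in $u$.
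\end{proof}

Two transpositions are \emph{adjacent} if they have exactly one sheet in common. The $\tau_i$ act transitively on the sheets. Hence for $m\ge3$ the graph on $\{1,\dots,N\}$ defined by adjacency is connected.

The \emph{Gram graph} of a family of vectors joins the pairs that are not orthogonal. The Gram graph of the $a_i$ is connected. For $m\ge3$ it contains the adjacency graph, and for $m=2$ all the $a_i$ agree up to sign.

\begin{lemma}\label{nonvan}
Let $e$ be a polynomial frame on a connected open set, and let $c\ne0$ solve $(\partial_i+\Gamma_i)c=0$. Then no entry of $c$ vanishes identically.
\end{lemma}

\begin{proof}
We have $\partial_jc_i=\gamma_{ij}c_j$ for $i\ne j$. If $c_i\equiv0$ and $c_j\not\equiv0$, then $\gamma_{ij}=0$. So a vanishing entry would make the system \eqref{sys}, and hence $S$, block diagonal. But $e$ has the same Stokes matrix as $\omega$, whose Gram graph is connected.
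\end{proof}

\subsection{The monodromy at infinity}

\begin{lemma}\label{mon}
For the frame $\omega$, the monodromy of \eqref{sys} in $z$ has the eigenvalues $-e^{2\pi\ii r}$ $(r\in\cR)$, and $-1$ with multiplicity $2h$. It has exactly $\ell$ non-trivial Jordan blocks. All of them have size $2$ and eigenvalue $-1$.
\end{lemma}

\begin{proof}
Let $Z\subset\hX_u$ be the fiber of $F$ over a large $\lambda$. The thimbles are a basis of the anti-invariant part $H_1(\hX_u,Z)^-$. Because of the factor $z^{-1/2}$, the monodromy is $-T$, where $T$ moves $\lambda$ around a large circle. Consider the exact sequence
\[
0\to H_1(\hX_u)^-\to H_1(\hX_u,Z)^-\to H_0(Z)^-\to H_0(\hX_u)^-\to0 .
\]
The operator $T$ is the identity on the two outer terms. On $H_0(Z)^-$ it has characteristic polynomial $\prod_j(x^{m_j}-\chi_j)$. This gives the eigenvalues.

If $\chi_j=1$, choose one of the two punctures over $\infty_j$. Let $l_j$ be a loop around it minus the image of this loop under $\iota$. Let $b_j(C)$ be the sum of the coefficients of $\partial C$ near this puncture. For $n=2m_1\cdots m_d$ we have
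\[
(T^n-1)C=\sum_{j:\chi_j=1}\frac n{m_j}\,b_j(C)\,l_j .
\]
The right-hand side is fixed by $T$. So all non-trivial Jordan blocks of $T$ have size 2 and eigenvalue 1, and their number is the rank of $T^n-1$.

If $\chi\ne1$, then $\hX_u$ is connected, the $b_j$ take arbitrary values, and the $l_j$ are independent. The rank is $\ell$. If $\chi=1$, choose all the punctures on one component. The only relations are then $\sum b_j=0$ and $\sum l_j=0$. A non-zero vector $(b_j)$ with sum zero is not proportional to $(m_j)$, so the rank is $d-1$.
\end{proof}

\section{Polynomial primitive forms}\label{sec:poly}

\subsection{Inversions and lattices}

\begin{lemma}\label{inv}
Let $\zeta=ec$ be a primitive form with $c^Tc=0$, and let $t$ satisfy \eqref{t}. Put $Q=cc^T/t$. On the set $t\ne0$, the class $\zeta/t$ is a primitive form with frame $\widehat e=e(1-zQ)$.
\end{lemma}

\begin{proof}
We have $Qc=0$, $Q^2=0$, $EQ=-Q$, and
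\[
\partial_iQ+[\Gamma_i,Q]=-c_i^2Q/t=-QE_{ii}Q.
\]
Put $\widehat\Gamma_i=[E_{ii},\gamma-Q]$. Comparing the coefficients of $z^{-1}$, $z^0$, and $z^1$, we get
\[
(\partial_i+z^{-1}E_{ii}+\Gamma_i)\circ(1-zQ)=(1-zQ)\circ(\partial_i+z^{-1}E_{ii}+\widehat\Gamma_i).
\]
Also $(z\partial_z+E)(zQ)=0$. Hence $\widehat e$ is a frame. Finally, $(\partial_i+\widehat\Gamma_i)(c/t)=0$, the column $c/t$ is homogeneous, and $\widehat e\,c/t=\zeta/t$.
\end{proof}

For a polynomial frame $e$ on a connected open set, let $\Lambda(e)\subset\VV$ consist of the elements whose coordinates in $e$ contain no positive powers of $z$. By \eqref{frame} it is enough to check this at one point. By \eqref{D} the lattice $\Lambda(e)$ is admissible. The coefficient of $z^0$ identifies $\Lambda(e)/z^{-1}\Lambda(e)$ with the space of solutions of $(\partial_i+\Gamma_i)c=0$. Under this identification, $\cD$ becomes $c\mapsto Vc=Ec$.

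The lattice determines the frame. Indeed, if $\Lambda(e)=\Lambda(eR)$, then the polynomial $R=1+O(z)$ contains no positive powers of $z$, so $R=1$.

\begin{proposition}\label{lattices}
Every admissible lattice $\Lambda$ equals $\Lambda(e)$ for a polynomial frame $e$ that is meromorphic on $B$. This frame is obtained from $\omega$ by at most $\dim\Lambda/(\Lambda\cap\Lambda^\circ)$ applications of Lemma \ref{inv}.
\end{proposition}

\begin{proof}
Let $e$ be a polynomial frame, meromorphic on $B$, with $\Lambda(e)\ne\Lambda$. It suffices to find an inversion such that $\Lambda(\widehat e)\cap\Lambda$ strictly contains $\Lambda(e)\cap\Lambda$.

Both lattices are self-dual, so $\Lambda\not\subset\Lambda(e)$. Therefore the finite-dimensional space $(\Lambda\cap z\Lambda(e))/(\Lambda\cap\Lambda(e))$ is not zero. Choose an eigenvector of $\cD$ in it, represented by
\[
s=e\,\big(zc+b+O(z^{-1})\big),\qquad \cD s=(\mu+1)s+s',\qquad s'\in\Lambda\cap\Lambda(e).
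\]
The equations $\nabla_is=0$ give
\begin{equation}\label{cb}
(\partial_i+\Gamma_i)c=0,\qquad(\partial_i+\Gamma_i)b=-E_{ii}c.
\end{equation}
The pairing of two elements of $\Lambda$ contains no positive powers of $z$. Hence $c^Tc=0$, and
\begin{equation}\label{orth}
c^Tb''=0\quad\text{whenever}\quad e\,\big(b''+O(z^{-1})\big)\in\Lambda.
\end{equation}

Put $t=-c^Tb$. By \eqref{cb} and the skew-symmetry of $\Gamma_i$, we have $\partial_it=c_i^2$. In particular, $t\not\equiv0$. Let $b'$ be the coefficient of $z^0$ in $s'$. The eigenvector equation gives
\[
Vc=\mu c,\qquad Vb-Uc=(\mu+1)b+b'.
\]
Multiply the second equation by $c^T$, and use $c^TV=-\mu c^T$ and \eqref{orth}. We get
\[
Et=c^TUc=(2\mu+1)t.
\]
By Lemma \ref{nonvan}, $ec$ is a primitive form on a dense open set, and it has $D=-2\mu$. Thus \eqref{t} holds and Lemma \ref{inv} applies.

Coordinates in $\widehat e$ are obtained from coordinates in $e$ by multiplying by $1+zQ$. By \eqref{orth}, every element of $\Lambda\cap\Lambda(e)$ lies in $\Lambda(\widehat e)$. So does $s$, because $Qc=0$ and $Qb=-c$.
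\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t2}]
Both operations preserve the polynomiality of the frame, so (iv) implies (i). Conversely, if $\zeta$ has a polynomial frame $e$, apply Proposition \ref{lattices} to $\Lambda(e)$. Each step of its proof is a Legendre transformation followed by an inversion. The last frame is $e$, and one more Legendre transformation gives $\zeta$.
\end{proof}

\subsection{The closed formula}

\begin{proof}[Proof of Theorem \ref{t3}]
To $\zeta=ec$ we attach the lattice $\Lambda(e)$ and the eigenvector given by $c$. This map is injective because the lattice determines the frame. It is surjective by Proposition \ref{lattices} and Lemma \ref{nonvan}.

We prove \eqref{closed} at a point $u$ where the frame $e$ of $\Lambda$ is holomorphic, identifying $\VV$ with its value at $u$. A self-dual lattice equals its $\Omega$-orthogonal complement. Hence
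\begin{equation}\label{inter}
\Lambda\cap\Lambda^\circ=\{y\in\Lambda^\circ\ |\ \Omega(s_a,y)=0\text{ for all }a\}.
\end{equation}
Suppose that $Ax=0$, and put $s=\sum x_bs_b$. By \eqref{inter} we have $s_-\in\Lambda$, so $s_+\in\Lambda$. The coordinates of $s_+$ in $e$ contain only positive powers of $z$, so $s_+=0$. Then $s\in\Lambda^\circ$ and $x=0$. Thus $A(u)$ is invertible.

The value of $\zeta$ at $u$ is congruent to $w$ modulo $z^{-1}\Lambda$. So $z\zeta=zw+\sum x_bs_b+y$ for some numbers $x_b$ and some $y\in\Lambda\cap\Lambda^\circ$. Since $(z\zeta)_-=0$, we get
\[
z\zeta=(zw)_++\sum_b x_b(s_b)_+,\qquad (zw)_-+\sum_b x_b(s_b)_-=-y .
\]
Applying $\Omega(s_a,\cdot\,)$ to the second equation determines $x$ and gives \eqref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}, a)]
The anti-invariant semi-infinite cycles form a local system on all of $M\times\CC^*$. Let $Y(u,z)$ be the matrix with columns $z^{-1/2}\int_Ce^{F/z}\omega^T$, where $C$ runs over a flat basis. Fix $u^\circ\in B$. The coordinates of any element of $\VV$ satisfy
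\[
s(u)=\Pi(u,z)s(u^\circ),\qquad\Pi(u,z)=Y(u,-z)Y(u^\circ,-z)^{-1}.
\]
By \eqref{frame}, $\Pi$ is an entire function of $z^{-1}$. Its Taylor coefficients are Cauchy integrals over $|z|=1$. By \eqref{closed}, $\det A$ and the functions $(\det A)c_i$ are polynomials in finitely many of these coefficients.

Continue these functions along a loop in $M^\circ$. Since $M$ is simply connected, the cycles and the bi-differential $W$ return to themselves. The forms $\xi_i$ are permuted in the same way as the $u_i$, up to sign. So $\Pi$ is multiplied on the left by a signed permutation matrix. It follows that $\det A$ and $(\det A)^2\sum c_i^2du_i^2$ are single-valued and holomorphic on $M^\circ$.

Near a point of $M\setminus M^\circ$, represent the cycles by paths that stay away from the critical points. The bi-differential $W$ depends holomorphically on the point of $M$. In a fiber coordinate $x$ we have $dt_i=F''(p_i)^{1/2}dx$ at $p_i$. The numbers $F''(p_i)$ are bounded, and their product is a holomorphic function that vanishes only where $\Delta$ does. Hence $Y$, and with it every coefficient of $\Pi$, is $O(|\Delta|^{-k})$ for some $k$. The same is true of the forms $du_i$. By the Riemann extension theorem, $\det A$ and $\sum c_i^2du_i^2$ are meromorphic on $M$.
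\end{proof}

\subsection{The grading operator}
Consider finite-dimensional $\CC(\!(z^{-1})\!)$-spaces with a regular singular operator $\cD$ lifting $z\partial_z$ and a non-degenerate pairing. We require the pairing to be linear in the first argument and to satisfy
\[
\langle b,a\rangle(z)=\langle a,b\rangle(-z),\qquad z\partial_z\langle a,b\rangle=\langle\cD a,b\rangle+\langle a,\cD b\rangle .
\]
The space $\VV$ is of this type. Its $\cD$-flat sections are $\omega\,y(-z)$ with $y\in\fs$, so its monodromy is given by Lemma \ref{mon}.

\begin{lemma}\label{iso}
Two such spaces with conjugate monodromy operators are isomorphic, together with $\cD$ and the pairing.
\end{lemma}

\begin{proof}
A regular singular operator is determined by its monodromy. So we may consider two pairings on one space. The second is $\langle G\,\cdot,\cdot\rangle$ for a self-adjoint automorphism $G$ commuting with $\cD$. The endomorphisms commuting with $\cD$ form a finite-dimensional $\CC$-algebra. Hence $G$ has a square root in $\CC[G]$, and this root is the required isomorphism.
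\end{proof}

We use three kinds of examples. In each case the given basis spans an admissible lattice. The pairings that are not written, or implied by symmetry, are zero.
\begin{itemize}
\item $\mathsf O$ has a basis $a$ with $\cD a=0$ and $\langle a,a\rangle=1$.
\item For a square matrix $L$, the space $\mathsf P(L)$ has a basis consisting of two rows $a$ and $b$, with $\cD a=aL$, $\cD b=-bL^T$, and $\langle a_p,b_q\rangle=\delta_{pq}$.
\item For $\mu\in\frac12+\ZZ_{\ge0}$, the space $\mathsf J(\mu)$ has a basis $a,b$ with $\cD a=\mu a$, $\cD b=-\mu b+z^{-2\mu}a$, and $\langle a,b\rangle=1$. The pairing is compatible with $\cD$ because $2\mu$ is odd. The monodromy is a Jordan block of size 2 with eigenvalue $-1$.
\end{itemize}
Let $n_0$ be the multiplicity of $\frac12$ in $\cR$. Lemmas \ref{mon} and \ref{iso} give
\begin{equation}\label{model}
\VV\ \cong\ \mathsf O^{n_0}\oplus\bigoplus_{r\in\cR,\ r<1/2}\mathsf P(\tfrac12-r)\ \oplus\ \mathsf P(\tfrac12)^{h-\ell}\oplus\mathsf J(\tfrac12)^{\ell}.
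\end{equation}

\begin{proof}[Proof of Theorem \ref{t4}]
The grading operator is $-V$, which is skew-symmetric and hence conjugate to $V$. This gives (a). By Theorem \ref{t3}, it remains to describe the action of $\cD$ on $\Lambda/z^{-1}\Lambda$ for all admissible $\Lambda$. Since every eigenvector is allowed, the last assertion of the theorem will follow from \eqref{c}.

By the Levelt normal form, $\Lambda$ has a basis in which
\[
\cD=z\partial_z+\delta+\sum_{k\ge0}\nu_kz^{-k},\qquad[\delta,\nu_k]=k\nu_k,
\]
with $\delta$ diagonal and $\nu_0$ nilpotent. The operator on $\Lambda/z^{-1}\Lambda$ is $\delta+\nu_0$. The monodromy has the Jordan decomposition $e^{-2\pi\ii\delta}e^{-2\pi\ii\nu}$, where $\nu=\sum\nu_k$.

Lemma \ref{mon} now gives (b). It also shows that $\nu^2=0$, that $\nu$ has rank $\ell$, and that $\nu$ vanishes on the eigenspaces of $\delta$ with eigenvalues outside $\frac12+\ZZ$. The operator $\nu$ is block triangular with diagonal part $\nu_0$. So $\nu_0^2=0$, the rank of $\nu_0$ is at most $\ell$, and (c) follows.

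Conversely, let $\theta$ satisfy (a)--(c). Its non-trivial Jordan blocks form $j$ pairs with opposite eigenvalues, where $2j\le\ell$. For each pair take $\mathsf P(L)$, with $L$ one of the two blocks. The other eigenvalues in $\frac12+\ZZ$ form $h-2j$ pairs $\pm\mu$. Take $\mathsf J(\mu)$ for $\ell-2j$ of these pairs, and $\mathsf P(\mu)$ for the others. Take $\mathsf P(\mu)$ for each remaining pair $\pm\mu\ne0$, and $\mathsf O$ for each zero eigenvalue.

The direct sum has the monodromy described in Lemma \ref{mon}, so it is isomorphic to $\VV$. On the quotient of its standard lattice, $\cD$ acts by a matrix conjugate to $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
A spanning family of roots of type $A_{m-1}$ defines transpositions that act transitively on $m$ sheets. By the Riemann existence theorem, these roots are, up to sign, the vanishing cycles of a covering with the prescribed branch points. So a) follows from Theorem \ref{t2}, after adjusting the signs of the $c_i$.

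Parts b) and c) follow from Theorem \ref{t4}. Note that by (a), a single integral eigenvalue must be 0, and the non-trivial Jordan blocks come in pairs.
\end{proof}

\section{Frobenius structures on the whole Hurwitz space}\label{sec:global}

Until Section \ref{sec:sharp} we assume that $m\ge5$, so that $N\ge4$. We fix a meromorphic Frobenius structure $\eta$ on $M$. Let $M'\subset M^\circ$ be the complement of the divisor where $\eta$ has a pole or degenerates. Locally on $M'$, a choice of the square roots $c_i$ defines the system \eqref{sys}. We will show that its Stokes matrix is one of those in Lemma \ref{stokes}, unless $\eta$ is Euclidean.

\subsection{Decaying solutions}
Fix a generic point of $M'$, and let $\fs$ be the space of solutions of \eqref{sys} there. Let $\fs_-\subset\fs$ consist of the solutions that are $O(|z|^{-\epsilon})$ for some $\epsilon>0$, as $z\to\infty$ in sectors. This condition is preserved by continuation in $u$, because the equations in $u$ are regular at $z=\infty$. By the \emph{radical} we mean the kernel of the symmetric form $(\ ,\ )$.

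\begin{lemma}\label{decay}
We have $[\fs_-,\fs_-]=0$. If $\delta$ lies in the radical and $[\delta,\fs_-]=0$, then $\delta\in\fs_-$.
\end{lemma}

\begin{proof}
Let $\fs_0\supset\fs_-$ consist of the solutions that are $O(|z|^\epsilon)$ for every $\epsilon>0$. Letting $z\to\infty$, we get $[\fs_0,\fs_-]=0$.

By the Levelt normal form, $\dim\fs_-$ is the number of eigenvalues of $V$ with positive real part, and $\dim\fs_0$ is the number with non-negative real part. Since $V$ is skew-symmetric, these numbers add up to $N$. So $\fs_0=\{y\ |\ [y,\fs_-]=0\}$, and $\delta\in\fs_0$.

By \eqref{transp}, an element of the radical changes sign under the monodromy. So its expansion at infinity contains only powers of $z$ with exponents in $\frac12+\ZZ$. For $\delta$ these exponents must all be negative.
\end{proof}

\subsection{Collisions of branch points}
To a generic point of $M'$ we attach the \emph{list}
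\[
(\tau_1,y_1),\dots,(\tau_N,y_N)
\]
of its monodromy transpositions and Stokes vectors, ordered as in (S1). The vectors are considered up to sign. We often name an entry by its vector $a$ and write $\tau_a$ for its transposition.

Along a path in $M'$ we transport both the sheets and the space $\fs$. By (S2), the list changes by a sequence of \emph{moves}. A move takes an entry $b$ across a neighboring entry $a$. The entry $a$ does not change, and $b$ becomes
\[
\big(\tau_a\tau_b\tau_a,\ b-(a,b)a\big).
\]
Every sequence of moves occurs, because a braid lifts to $M^\circ$ and can be pushed into $M'$. From now on, a list means any list obtained in this way.

Any set of entries can be made consecutive, without being changed, by moving the other entries across them. Moves preserve the connectedness of the Gram graph, since they are invertible and respect orthogonal splittings.

\begin{lemma}\label{loop}
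Let $a,b$ be consecutive entries of a list $(y_j)$, with $\tau_a\ne\tau_b$. Put $k=3$ if $\tau_a$ and $\tau_b$ are adjacent, and $k=2$ if they are disjoint. Let $(y_j')$ be the list obtained by making the same move $k$ times in these two positions. Then there is an automorphism $\varphi$ of $\fs$, preserving $[\ ,\ ]$ and $\fs_-$, such that $\varphi(y_j)=\pm y_j'$ for all $j$.
\end{lemma}

\begin{proof}
Bring the two branch points $u',u''$ close together along the segment joining them. This does not change the list. Since $\tau_a\ne\tau_b$, the preimage of a small disk containing them is a union of disks. So their collision is a point of $M$.

In the adjacent case, $F=x^3+\alpha x+\alpha'$ on one of these disks. Here $\alpha$ is a local coordinate on $M$, and $(u'-u'')^2$ is proportional to $\alpha^3$. In the disjoint case, $\alpha=u'-u''$ is a local coordinate. In both cases, a small loop around $\alpha=0$ is closed in $M$ and makes $k$ half-twists of $u'$ and $u''$. We may take this loop in $M'$.

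Since $\eta$ is single-valued, continuation along the loop only permutes the $u_i$ and the $c_i$, and changes the signs of some $c_i$. The corresponding constant signed permutation matrix identifies the systems \eqref{sys} at the two ends of the loop. It preserves $[\ ,\ ]$ and the decay at infinity, and it matches the Stokes bases up to sign.
\end{proof}

We say that two entries are adjacent or disjoint if their transpositions are. We say that $a$ and $b$ are \emph{parallel} if $a-b$ or $a+b$ lies in the radical. In that case $(a,b)=\pm2$.

\begin{lemma}\label{pairs}
Let $a,b$ be any two entries of a list, with $\tau_a\ne\tau_b$.

a) If they are adjacent and $(a,b)=0$, then $(a,c)=\pm(b,c)$ for every other entry $c$.

b) Suppose that the Gram graph is connected and $(a,b)\ne0$. Then either $a$ and $b$ are parallel, or they are adjacent and $(a,b)=\pm1$.

c) Suppose that the Gram graph is connected, that $b$ comes immediately after $a$, and that $\delta=a-b$ lies in the radical. Then $\delta\in\fs_-$. Moreover, $[\delta,a]=[\delta,b]=1$, and $[\delta,c]=0$ for every other entry $c$.
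\end{lemma}

\begin{proof}
Move the entries between $a$ and $b$ across $a$. This does not affect the assertions, so we may assume that $b$ comes immediately after $a$. Put $s=(a,b)$. Up to sign, a move replaces the pair $a,b$ by the pair $sa-b,\ a$, whose product is again $s$.

a) Here $\varphi(a)=\pm b$ and $\varphi(c)=\pm c$.

b) A move multiplies the column $w_c=((a,c),(b,c))^T$ by
\[
P=\begin{bmatrix}s&-1\\1&0\end{bmatrix}.
\]
Since $s\ne0$, the signs in Lemma \ref{loop} are the same for $a$ and $b$. Hence $P^kw_c=\pm w_c$ for all other entries $c$. By connectedness, some $w_c$ is not zero. So the eigenvalues $\rho^{\pm1}$ of $P$ satisfy $\rho^{2k}=1$. As $s=\rho+\rho^{-1}\ne0$, either $s=\pm2$, or $k=3$ and $s=\pm1$.

If $s=\pm2$, change the sign of $b$ so that $s=2$. Then every eigenvector of $P^k$ is proportional to $(1,1)^T$. So $a-b$ is orthogonal to all the entries, including $a$ and $b$.

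c) The values of $[\delta,\cdot\,]$ follow from the triangularity of $S$. A move adds $\delta$ to both $a$ and $b$. So $y_j'=y_j+k[\delta,y_j]\delta$, and the two lists have the same Gram matrix. By connectedness, all the signs in Lemma \ref{loop} are equal. Hence the map $y\mapsto y+k[\delta,y]\delta$ preserves $\fs_-$. Therefore $\delta\in\fs_-$ or $[\delta,\fs_-]=0$. In the second case, $\delta\in\fs_-$ by Lemma \ref{decay}.
\end{proof}

\begin{proposition}\label{euclid}
If the Gram graph is disconnected, then $\eta$ is Euclidean.
\end{proposition}

\begin{proof}
By Lemma \ref{pairs}, a), two adjacent entries in different components of the Gram graph are both isolated vertices. The adjacency graph is connected, so all vertices are isolated. Thus $S=1$, and moves only permute the vectors $y_j$.

For an adjacent pair, the automorphism $\varphi$ is a signed permutation matrix in this basis, and it induces the transposition of the pair. These matrices generate a group $G$ that preserves $\fs_-$ and maps onto the symmetric group $S_N$.

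Let $P$ be the Hermitian orthogonal projection onto $\fs_-$ in the basis $y_j$. Its imaginary part $J$ is a real skew-symmetric matrix commuting with $G$. So the off-diagonal entries of $J$ agree up to sign. The product $J_{12}J_{23}J_{31}$ is not affected by sign changes of the basis, but it changes sign under the transposition $(1\,2)$. Hence $J=0$. Since $\fs_-$ is isotropic, we get $P=P\overline P=0$. So $\fs_-=0$.

By \eqref{transp}, $S=1$ implies that the monodromy is trivial. So the eigenvalues of $V$ are integers. None of them is positive, and by skew-symmetry they all vanish. The monodromy is then conjugate to $e^{-2\pi\ii V}$, so $V=0$. Thus the $c_i$ are constant. The loops above permute the $c_i^2$ transitively, so these are all equal.
\end{proof}

\begin{proposition}\label{good}
Suppose that the Gram graph is connected. In every list, adjacent entries have product $\pm1$ and disjoint entries have product $0$.
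\end{proposition}

\begin{proof}
Let $a,b$ be consecutive adjacent entries, involving the sheets $1,2,3$. Two moves in these positions conjugate $\tau_a$ and $\tau_b$ by a 3-cycle. If $a$ and $b$ are orthogonal or parallel, then these two moves preserve their vectors, up to sign and modulo the radical. In these cases we can therefore give $a$ any of the transpositions $(1\,2)$, $(1\,3)$, $(2\,3)$, without changing the entries other than $a$ and $b$. We call this \emph{rotating} the pair. By transitivity and after renumbering, the list also has an entry $x$ with $\tau_x=(1\,4)$.

\emph{Step 1. Adjacent entries are not orthogonal.} We first prove the following statement.
\begin{enumerate}
\item[$(*)$] If $a,b$ are adjacent and orthogonal, and $c$ is another entry with $(a,c)\ne0$, then both sheets of $\tau_c$ are among the three sheets of $\tau_a$ and $\tau_b$.
\end{enumerate}
Moving entries across $a$ does not affect $(*)$, so we may assume that $a,b$ are consecutive. By Lemma \ref{pairs}, a), we have $(b,c)\ne0=(b,a)$. So $c$ is not parallel to $a$. Rotate the pair and apply Lemma \ref{pairs}, b). It follows that $\tau_c$ is disjoint from none of the three transpositions, which proves $(*)$.

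Now suppose that such a pair exists. Make it consecutive and choose $x$ as above. By connectedness, there is another entry $c$ with $(a,c)\ne0$. By $(*)$, the sheets of $\tau_c$ lie in $\{1,2,3\}$, and $(a,x)=0$. Rotate so that $\tau_a=(1\,2)$, and then so that $\tau_a=(1\,3)$. Each time apply $(*)$ to the pair $a,x$. Both sheets of $\tau_c$ must then lie in
\[
\{1,2,3\}\cap\{1,2,4\}\cap\{1,3,4\}=\{1\},
\]
which is impossible.

\emph{Step 2. Adjacent entries are not parallel.} Suppose that $a,b$ are adjacent and parallel. Make them consecutive and choose $x$ as above. Rotating so that $\tau_a=(1\,2)$, we get $(a,x)\ne0$ from Step 1. Rotating so that $\tau_a=(2\,3)$, we get from Lemma \ref{pairs}, b) that $x$ is parallel to $a$.

So we have three parallel entries with distinct transpositions. Make them consecutive and call them $y,y',y''$, in this order. Choose their signs so that they agree modulo the radical. By Lemma \ref{pairs}, c), both $y-y'$ and $y'-y''$ lie in $\fs_-$, and $[y-y',y'-y'']=1$. This contradicts Lemma \ref{decay}.

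By Steps 1 and 2 and Lemma \ref{pairs}, b), adjacent entries have product $\pm1$.

\emph{Step 3. Disjoint entries are orthogonal.} Otherwise, by Lemma \ref{pairs}, b), there are parallel entries with $\tau_a=(1\,2)$ and $\tau_b=(3\,4)$. Since $m\ge5$, some entry $c$ has exactly one sheet in $\{1,2,3,4\}$. Say that $c$ is adjacent to $a$ and disjoint from $b$. Then $(b,c)=\pm(a,c)=\pm1$, which contradicts Lemma \ref{pairs}, b).
\end{proof}

\subsection{Construction of the character}

\begin{proposition}\label{roots}
Suppose that the Gram graph is connected. Then there is a linear map $\fs\to\CC^m$ that preserves the symmetric forms and has the following property. In every list, an entry with transposition $(p\,q)$ is mapped to one of the vectors $\pm\varepsilon_p\pm\varepsilon_q$.
\end{proposition}

\begin{proof}
The property is preserved by moves, so it is enough to obtain it for one list. Choose $m-1$ entries whose transpositions form a spanning tree on the sheets, and bring them to the front. We call them the \emph{block}. Their product is an $m$-cycle $\kappa$.

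Moves act transitively on the factorizations of $\kappa$ into $m-1$ transpositions (see, e.g., \cite[Proposition 1.6.1]{Be}). So, after renumbering the sheets, we may assume that the block has the transpositions $(1\,2),(2\,3),\dots,(m-1\ m)$. By Proposition \ref{good}, for suitable signs its Gram matrix is that of the roots $\varepsilon_x-\varepsilon_{x+1}$. We identify the span of the block with the span $\mathfrak a\subset\CC^m$ of these roots. After any moves inside the block, an entry of the block with transposition $(x\,y)$ has the vector $\pm(\varepsilon_x-\varepsilon_y)$.

Place the sheets on a circle in the order given by $\kappa$. For any transposition $\tau$, the permutation $\kappa\tau$ has two cycles. So $\tau$ is the last factor of some factorization of $\kappa$. If $\tau,\tau'$ are disjoint and their chords do not cross, then $\kappa\tau\tau'$ has three cycles. So $\tau$ and $\tau'$ are the last two factors of some factorization.

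Let $c$ be an entry outside the block, with $\tau_c=(p\,q)$. Every transposition can be made to appear in the block, so Proposition \ref{good} applies to $c$ and every $\varepsilon_x-\varepsilon_y$. Their product is 0 if $x,y\notin\{p,q\}$, and it is $\pm1$ if exactly one of $x,y$ lies in $\{p,q\}$. Hence there is a vector $\bar c=\pm\varepsilon_p\pm\varepsilon_q$ with $(c,\cdot\,)=(\bar c,\cdot\,)$ on $\mathfrak a$. Define the linear map to be the identity on $\mathfrak a$ and to send each such $c$ to $\bar c$.

It remains to prove that $(c,c')=(\bar c,\bar c')$ for two entries outside the block. We may assume that $c$ comes immediately after the block. The group $S_m$ acts on $\fs$ by the reflections in the roots of $\mathfrak a$. For $w\in S_m$ we have $wc-c=w\bar c-\bar c\in\mathfrak a$. Therefore
\begin{equation}\label{defect}
(c,c')-(\bar c,\bar c')=(wc,c')-(w\bar c,\bar c').
\end{equation}

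We choose $w$ so that $w\tau_cw^{-1}$ is disjoint from $\tau_{c'}$. If $\tau_c$ and $\tau_{c'}$ are disjoint, take $w=1$. If they are adjacent, one transposition suffices. If both equal $(p\,q)$, take two further sheets $x,y$. At least one of the products $(p\,x)(q\,y)$ and $(p\,y)(q\,x)$ has non-crossing chords, and we take it for $w$.

Arrange the block so that it ends with the factors of $w$, and move $c$ across them. The new list contains $wc$ and $c'$ as disjoint entries. So $(wc,c')=0$ by Proposition \ref{good}. Also $(w\bar c,\bar c')=0$, and both sides of \eqref{defect} vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}, b)]
Suppose that $\eta$ is not Euclidean. By Propositions \ref{euclid} and \ref{roots}, at our generic point $u$ the matrix $S+S^T$ is the Gram matrix of vectors $\bar y_i=\pm\varepsilon_p\pm\varepsilon_q$, where $(p\,q)=\tau_i$.

The loops along the rays freely generate $\pi_1(\CC\setminus\{u_1,\dots,u_N\})$. Let the $i$-th loop act on the set $\{\pm\varepsilon_1,\dots,\pm\varepsilon_m\}$ by the reflection in $\bar y_i$. This is a product of two disjoint transpositions lying over $\tau_i$. So the action defines an unramified double cover of $X_u$, that is, a character $\chi$. Its vanishing cycles are $a_i=\pm\bar y_i$.

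Choose the signs of the $c_i$ so that $(S+S^T)_{ij}=(a_i,a_j)$. By Theorem \ref{t2}, the corresponding primitive form is $\chi$-polynomial. Since the Gram graph is connected, the signs are determined up to a common factor.

Finally, we show that $\eta$ determines $\chi$. The curve $X_u$ is homotopy equivalent to the graph whose vertices are the sheets and whose edges are the $\tau_i$. Consider a simple cycle in this graph, with edges $i_1,\dots,i_n$. If $n\ge3$, then the value of $\chi$ on it is
\[
(-1)^n(a_{i_1},a_{i_2})(a_{i_2},a_{i_3})\cdots(a_{i_n},a_{i_1}).
\]
If $n=2$, then the value is 1 exactly when $(a_{i_1},a_{i_2})\ne0$. These expressions do not depend on the signs of the $a_i$, so they are determined by $\eta$.
\end{proof}

\subsection{Coverings of degree at most four}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{t1}, c)]
For every $D\in\CC$, the tensor
\[
\eta_D=(u_1-u_2)^{-D}(du_1^2-du_2^2)
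\]
defines a Frobenius structure of conformal dimension $D$.

For $m=2$, take $F=x+s_1x^{-1}+s_2$ with $s_1\ne0$. The branch points never collide, so every $\eta_D$ is holomorphic on $M$. By Theorem \ref{t4}, a polynomial primitive form has rational $D$. A twist would not help, since Lemma \ref{mon} holds for every $\chi$.

In the next two examples the curve is $\CC$, so $\chi=1$. By Corollary \ref{c1}, b), no polynomial primitive form has $D=1$.

For $m=3$, take $F=x^3/3+s_1x+s_2$ on $M=\CC^2$. Then $\eta_1=3s_1^{-1}ds_1ds_2$ is meromorphic on $M$ and has $D=1$.

For $m=4$, take $F=x^4+s_1x^2+s_2x+s_3$ on $M=\CC^3$. The cubic resolvent of $F-\lambda$ is
\[
y(y+s_1)^2+4(\lambda-s_3)y-s_2^2 .
\]
It has the same discriminant as $F-\lambda$. Hence, for $s_2\ne0$, the function $F$ has the same critical values as the Laurent polynomial
\[
s_3-\frac{(y+s_1)^2}4+\frac{s_2^2}{4y}.
\]
The primary differential $dy/y$ of this family defines a Frobenius structure with $D=1$. Its pairing is a rational function of $s_1,s_2,s_3$, so it is meromorphic on $M$.
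\end{proof}

\end{document}
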